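\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cS}{\mathscr{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\sVec}{sVec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
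\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Cancellation and growth in tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Frobenius exact pretannakian category of superexponential growth, in any characteristic, contains a non-zero finitely presented commutative ind-algebra $R$ with a finitely presented module $M\cong R\oplus M$. Consequently, for Frobenius exact categories, moderate growth is equivalent to the absolute flatness of all finitely generated simple commutative algebras, to their being artinian, and to a Nullstellensatz. For arbitrary pretannakian categories we show that the Hilbert basis theorem and Nakayama's lemma each force moderate growth. Finally, for semisimple categories of any growth, we prove a base change theorem and deduce that incompressibility passes to tensor subcategories.
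\end{abstract}

\maketitle

\section{Introduction}

A finitely generated module $M$ over a non-zero commutative ring $A$ is never isomorphic to $A\oplus M$: pass to a simple quotient of $A$, which is a field, and count dimensions. For a commutative ind-algebra in a pretannakian category the same argument works if some simple quotient is artinian, so that we can count lengths, or absolutely flat, so that we can take categorical dimensions.

Coulembier and Sherman \cite[\S 3.3]{CS} ask in which pretannakian categories the simple commutative ind-algebras have these two properties. They single out the finitely generated case, because of its bearing on \cite[Conjecture~C]{CEO2}, which predicts that incompressible categories have moderate growth. They prove both properties for the `well-fibered' categories. These include the Frobenius exact categories of moderate growth by \cite{Del02,CEO1}, and now also all finite symmetric tensor categories, by \cite{OA,CF} combined with \cite{GR,CFNO}. In the other direction, \cite[\S 4.3]{CS} gives one simple algebra that is not absolutely flat. It lives in Deligne's category $(\Rep GL)_t$ over $\mathbb{C}$, and is not shown to be finitely generated.

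We answer these questions for all Frobenius exact categories. Our main interest is positive characteristic, where the usual obstruction to flatness, a nilpotent endomorphism with non-zero trace, does not occur over simple algebras (Remark~\ref{rem:trace}). By convention, every pretannakian category in characteristic zero is Frobenius exact. The remaining terminology is recalled in Section~\ref{sec:prel}.

\medskip

{\bf Theorem A:} {\em The following are equivalent for a Frobenius exact pretannakian category $\cC$ over an algebraically closed field.
\begin{enumerate}
\item $\cC$ has moderate growth.
\item $\cC$ has the Hilbert basis property.
\item $\cC$ has the Nakayama property.
\item Every finitely generated simple commutative ind-algebra is artinian.
\item Every finitely generated simple commutative ind-algebra is absolutely flat.
\item Every non-zero finitely presented commutative ind-algebra has a point in some symmetric tensor category.
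\end{enumerate}
The implications $(2)\Rightarrow(1)$ and $(3)\Rightarrow(1)$ hold in every pretannakian category.}

\medskip

That (1) implies the other conditions is known, see Theorem~\ref{thm:known}. The converses for (2) and (3) are proved in Section~\ref{sec:HB}. Those for (4), (5) and (6) all come from one algebra, over which the cancellation property above fails.

\medskip

{\bf Theorem B:} {\em Let $\cC$ be a Frobenius exact pretannakian category that is not of moderate growth. There is a non-zero finitely presented commutative ind-algebra $R$ in $\cC$, with a finitely presented module $M$ such that
\[M\;\cong\;R\oplus M.\]
No non-zero commutative $R$-algebra is artinian or absolutely flat, and $R$ has no point in any symmetric tensor category.}

\medskip

This applies for instance to the Delannoy category of \cite{HSS}, which is semisimple in every characteristic. The proof has two steps. In Section~\ref{sec:rank} we show that, for $X$ of superexponential growth, $X\otimes X^\ast$ locally contains arbitrarily many copies of $\unit$ as direct summands. This builds on Deligne's splitting argument \cite[Lemme~2.8]{Del02} and its version in positive characteristic from \cite{Duke}. In Section~\ref{sec:hotel} we use these summands to solve a matrix equation, depending on a scalar $s$, modulo every power of $s$. Inverting $s$ gives $R$.

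We do not settle \cite[Conjecture~C]{CEO2}. Theorem~B shows that the hypothesis from which \cite{CS} derives it fails in every Frobenius exact category of superexponential growth. Our last result, proved in Section~\ref{sec:ss}, is a positive statement that holds at any growth.

\medskip

{\bf Theorem C:} {\em Let $\cC$ be a semisimple pretannakian category and $\cB\subset\cC$ a tensor subcategory.
\begin{enumerate}
\item An absolutely flat commutative ind-algebra in $\cB$ is absolutely flat in $\cC$.
\item For every tensor functor $F:\cB\to\cD$ with $\cD$ pretannakian, there is a pretannakian category $\cE$, containing $\cD$ as a tensor subcategory, such that $F$ extends to a tensor functor $\cC\to\cE$.
\item If $\cC$ is incompressible, then so is $\cB$.
\end{enumerate}}

\medskip

For field extensions, part (1) is \cite[Theorem~5.4.1]{CEOP}. For fusion categories, the base change in (2) appears in \cite{DNO}. Part (3) answers, for semisimple categories, a question from \cite[\S 3.2]{CEO2}, which is settled in that paper for finite categories. It reduces the semisimple case of \cite[Conjecture~C]{CEO2} to categories generated by one simple object.

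\section{Preliminaries}\label{sec:prel}

Throughout, $\bk$ is an algebraically closed field of characteristic $p\ge0$.

\subsection{Tensor categories}
A {\bf symmetric tensor category} over a field $K$ is an essentially small $K$-linear abelian rigid symmetric monoidal category with $\End(\unit)=K$. It is {\bf pretannakian} if every object $X$ has finite length $\ell(X)$. A {\bf tensor functor} is a $\bk$-linear exact symmetric monoidal functor. Such functors are faithful. A tensor subcategory is a full subcategory that contains $\unit$ and is closed under direct sums, subquotients, tensor products and duals. A pretannakian category is {\bf incompressible} if every tensor functor from it to a pretannakian category over $\bk$ is an equivalence onto a tensor subcategory.

From now on $\cC$ is pretannakian over $\bk$. We call $X\in\cC$ {\bf moderate} if $\ell(X^{\otimes n})$ is bounded by an exponential function of $n$. The category has {\bf moderate growth} if all its objects are moderate. We write $a_n=\sum_\sigma\sgn(\sigma)\sigma\in\bk S_n$.

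\begin{prop}[{\cite[Proposition~0.5]{Del02}, \cite[\S 4]{CEO1}}]\label{prop:growth}
An object $X$ is moderate if and only if $\bk S_n\to\End(X^{\otimes n})$ has a non-zero kernel for some $n$. Direct sums, tensor products and subquotients of moderate objects are moderate.
\end{prop}

Tensoring with a non-zero object does not decrease length. Hence, if $X$ is not moderate, neither is $X\otimes X^\ast$.

\subsection{Algebras and modules}
Until Section~\ref{sec:ss}, an {\bf algebra} is a commutative algebra in $\Ind\cC$. We write $\Gamma=\Hom(\unit,-)$, and $\Mod_A\cC$ for the category of $A$-modules. If $A\neq0$, the symmetric monoidal functor $A\otimes-:\Ind\cC\to\Mod_A\cC$ is exact and faithful. A module is finitely generated if it is a quotient of some $A\otimes X$ with $X\in\cC$, and finitely presented if it is the cokernel of a morphism between two such free modules. An algebra is finitely generated if it is a quotient of a symmetric algebra $S(X)$ with $X\in\cC$, and finitely presented if the ideal can be taken finitely generated. Since $\unit$ is compact, every non-zero algebra has a simple quotient.

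As in \cite{CS}, an algebra $A$ is {\bf artinian} if the module $A\otimes X$ has finite length for all $X\in\cC$, and {\bf absolutely flat} if all its modules are flat. By \cite[\S 3.3]{CS}, the latter holds if and only if all finitely presented modules are rigid. A {\bf point} of $A$ in a symmetric tensor category $\cD$, over any field extension of $\bk$, is a tensor functor $F:\cC\to\cD$ with an algebra morphism $F(A)\to\unit$.

We say that $\cC$ has the {\bf Hilbert basis property} if, over finitely generated algebras, submodules of finitely generated modules are finitely generated. It has the {\bf Nakayama property} if $\Ann_A(M)+I=A$ whenever $I$ is an ideal in an algebra $A$ and $M$ is a finitely generated module with $IM=M$.

\subsection{Frobenius exact categories}\label{sec:Fr}
Let $\Gamma^nX$ and $S^nX$ be the $S_n$-invariants and $S_n$-coinvariants of $X^{\otimes n}$. We denote by $T_nX$ the image of the composite
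\[\theta_n:\;\Gamma^nX\hookrightarrow X^{\otimes n}\twoheadrightarrow S^nX.\]
We use the same notation for $A$-modules, with tensor powers taken over $A$. The functor $A\otimes-$ commutes with $\Gamma^n$, $S^n$ and $T_n$.

Assume that $p>0$, and let $\cS$ be the semisimplification of $\Rep S_p$, a symmetric fusion category. Semisimplifying the $S_p$-action on $X^{\otimes p}$ gives the Frobenius functor
\[\Phi:\cC\to\cC\boxtimes\cS,\qquad \Phi(X)=\bigoplus_L\Phi_L(X)\boxtimes L,\]
where $L$ runs over the simple objects of $\cS$. We need the following facts from \cite{Duke,EO} and \cite[\S 3]{CEO1}.
\begin{enumerate}
\item[(F1)] The functor $\Phi$ is additive and symmetric monoidal, and $\Phi_{\unit}=T_p$.
\item[(F2)] The functor $\Phi$ is exact if and only if every short exact sequence in $\cC$ splits in $\Mod_A\cC$ after tensoring with some non-zero algebra $A$.
\end{enumerate}
When the conditions in (F2) hold, $\cC$ is called {\bf Frobenius exact}. In that case $\Phi$ is also faithful.

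\begin{thm}\label{thm:known}
A Frobenius exact category $\cC$ of moderate growth satisfies conditions (2)--(6) of Theorem~A.
\end{thm}
\begin{proof}
By \cite{Del02,CEO1}, there is a tensor functor from $\cC$ to $\sVec$ if $p=0$, and to $\Ver_p$ if $p>0$. The target has the Hilbert basis property, see \cite{Ve} for $\Ver_p$. Tensor functors preserve strictly ascending chains of submodules, so (2) follows. Condition (3) is \cite[Theorem~6.1.5]{ComAlg}. By \cite[Theorem~A(1)]{CS}, every simple algebra is artinian and absolutely flat, which gives (4) and (5).

For (6), let $B$ be a simple quotient of a non-zero algebra $A$. By the above and \cite[\S 3.3]{CS}, the finitely presented $B$-modules form a pretannakian category over the field $\Gamma(B)$. The functor $B\otimes-$ and the action $B\otimes A\to B$ form a point of $A$.
\end{proof}

\section{The Hilbert basis and Nakayama properties}\label{sec:HB}

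In this section $\cC$ is an arbitrary pretannakian category. We adapt two classical ideas: an algebra whose elements are algebraic of bounded degree satisfies a polynomial identity, and multilinear identities of matrices correspond to elements of $\bk S_n$, as in the work of Razmyslov and Procesi \cite{Pr}.

Fix $X\in\cC$. Let $E=X\otimes X^\ast$ be its associative endomorphism algebra, and put $P=S(E^\ast)$. The coevaluation of $E$ defines the generic endomorphism
\[f\in\Gamma(P\otimes E)=\End_P(P\otimes X).\]
Let $N_n\subset P\otimes E$ be the $P$-submodule generated by $1,f,\dots,f^{n-1}$.

\begin{lemma}\label{lem:CH}
If $N_{n+1}=N_n$ for some $n\ge1$, then $X$ is moderate.
\end{lemma}
\begin{proof}
Consider the morphism of $P$-modules
\[P\otimes E\to P\otimes E^{\otimes(n+1)},\qquad g\mapsto a_{n+1}(1\otimes f\otimes\cdots\otimes f^{n-1}\otimes g).\]
It sends $f^i$ to zero for $i<n$, since the terms cancel in pairs. It therefore vanishes on $N_n$, and so on $f^n$. With $d=n(n+1)/2$, this says that
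\begin{equation}\label{eq:wedge}
\sum_{\sigma}\sgn(\sigma)\,f^{\sigma(0)}\otimes\cdots\otimes f^{\sigma(n)}=0\quad\mbox{in}\quad\Gamma\bigl(S^d(E^\ast)\otimes E^{\otimes(n+1)}\bigr),
\end{equation}
where $\sigma$ runs over the permutations of $\{0,\dots,n\}$.

Apply the morphism $S^d(E^\ast)\to(E^\ast)^{\otimes d}$ induced by $\sum_{\tau\in S_d}\tau$, and identify $E^\ast$ with $E$ by the trace form. Then \eqref{eq:wedge} becomes an identity in $\End(X^{\otimes(d+n+1)})$. Label the last $n+1$ tensor factors by $0,\dots,n$ and call them marked. Under our identification $f$ is a transposition of two factors, so the term indexed by $(\sigma,\tau)$ is $\sgn(\sigma)$ times a permutation with $n+1$ cycles. The $i$th cycle consists of the marked factor $i$ and $\sigma(i)$ unmarked factors, which are selected and ordered by $\tau$.

The lengths of the cycles determine $\sigma$. Reading each cycle from its marked factor then determines $\tau$. The permutations are thus distinct, and we have found a non-zero element of $\bk S_{d+n+1}$ that acts as zero. Now apply Proposition~\ref{prop:growth}.
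\end{proof}

\begin{thm}\label{thm:HB}
If $\cC$ has the Hilbert basis property or the Nakayama property, then it has moderate growth.
\end{thm}
\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:CH} for arbitrary $X$. Under the Hilbert basis property, $\bigcup_nN_n$ is finitely generated, so the chain stabilises.

Now assume the Nakayama property. Consider the polynomial algebra $P[x]$ and the finitely generated module
\[M=\coker\bigl(1-xf:P[x]\otimes X\to P[x]\otimes X\bigr).\]
As a $P$-module, $M$ is the direct limit of copies of $P\otimes X$ along $f$, and $x$ acts as the inverse of $f$. Hence $xM=M$, so that $\Ann(M)\to P[x]/(x)=P$ is an epimorphism. The preimage of $\unit\subset P$ has a subobject $Z\in\cC$ that maps onto $\unit$. For some $n\ge1$, the inclusion $Z\subset P[x]$ is of the form $\sum_{i=0}^nc_ix^i$ with $c_i:Z\to P$, where $c_0$ has image $\unit$.

Since $Z$ annihilates $M$, the morphism $\sum_ic_if^{n-i}:Z\otimes X\to P\otimes X$ becomes zero in the direct limit. By compactness of $Z\otimes X$, it is killed by some $f^m$. Therefore
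\[c_0f^{m+n}=-\sum_{i=1}^nc_if^{m+n-i}\]
as morphisms $Z\to P\otimes E$. The right-hand side takes values in $N_{m+n}$, and the left-hand side has the same image as $f^{m+n}:\unit\to P\otimes E$. So $N_{m+n+1}=N_{m+n}$.
\end{proof}

\section{Objects of infinite rank}\label{sec:rank}

\begin{definition}
An object $V\in\cC$ has {\bf infinite rank} if, for every $N\in\mathbb{N}$, there is a non-zero algebra $A$ such that $A^N$ is a direct summand of the $A$-module $A\otimes V$.
\end{definition}

The aim of this section is the following result. It is essential for Section~\ref{sec:hotel} that one object works for all $N$.

\begin{thm}\label{thm:rank}
If $\cC$ is Frobenius exact and $X\in\cC$ is not moderate, then $X\otimes X^\ast$ has infinite rank.
\end{thm}

\subsection{Splitting off the unit}
The next two lemmas are essentially contained in \cite{Del02,Duke}. We prove them in the form we need.

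\begin{lemma}\label{lem:split}
Let $W$ be a rigid $A$-module with $T_nW\neq0$ for infinitely many $n$. Then there is a non-zero $A$-algebra $B$ such that $B$ is a direct summand of $B\otimes_AW$.
\end{lemma}
\begin{proof}
Let $c\in\Gamma(W\otimes_AW^\ast)$ be the coevaluation, and put $B=S_A(W\oplus W^\ast)/(c-1)$. The generators give morphisms $B\to B\otimes_AW\to B$ with composite $c=1$. It remains to show that $B\neq0$.

Grade $B$ by placing $W$ in degree $1$ and $W^\ast$ in degree $-1$. The degree zero part is the direct limit of the $S^nW\otimes_AS^n(W^\ast)$ along multiplication by $c$. If $B=0$, then compactness of $\unit$ gives $c^n=0$ for all large $n$. The evaluation of $W^{\otimes n}$ induces a pairing $S^n(W^\ast)\otimes_A\Gamma^nW\to A$, and contracting $c^n$ with it yields $\theta_n$. So $T_nW=0$ for all large $n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:add}
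Let $p>0$ and let $q$ be a power of $p$. For $A$-modules $W,W'$ we have $T_q(W\oplus W')\cong T_qW\oplus T_qW'$. Moreover $T_qA=A$.
\end{lemma}
\begin{proof}
The summand of $(W\oplus W')^{\otimes q}$ with $i$ factors $W$ is induced from $S_i\times S_{q-i}$. On it, the morphism from invariants to coinvariants is a multiple of the index $\binom qi$, which is zero in $\bk$ for $0<i<q$. The last claim is clear.
\end{proof}

\subsection{Iterating the Frobenius functor}
In this subsection $p>0$ and $\cC$ is Frobenius exact.

\begin{lemma}\label{lem:iterate}
For $V\in\cC$ and $n\ge1$, the object $T_n(T_pV)$ is a subquotient of $T_{pn}V$.
\end{lemma}
\begin{proof}
Put $G=S_{pn}$, $H=S_p\wr S_n$ and $U=V^{\otimes pn}$. For $K\in\{G,H\}$, we write $\iota_K:U^K\to U$ and $\pi_K:U\to U_K$ for the invariants and coinvariants.

We can identify $G/H$ with the set of partitions of $\{1,\dots,pn\}$ into blocks of size $p$. Let $Q\cong(\mathbb{Z}/p)^n$ be the subgroup of $H$ generated by one $p$-cycle on each standard block. Then $Q$ fixes only the standard partition. Indeed, suppose that a block $b'$ of a fixed partition meets a standard block $b\neq b'$. The $p$-cycle on $b$ fixes a point of $b'$, so it preserves $b'$. This forces $b\subset b'$, which is impossible. Hence every $H$-orbit on $G/H$ other than $\{H\}$ has size divisible by $p$. In particular $[G:H]=1$ in $\bk$.

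Let $t:U^H\to U^G$ and $t':U_G\to U_H$ be the transfer morphisms, given by summing over cosets. Then
\[t'\pi_G\iota_Gt=[G:H]\,\pi_H\iota_Gt=\sum_{gH\in G/H}\pi_H\,g\,\iota_H=\pi_H\iota_H,\]
because $\pi_Hg\iota_H$ depends only on the $H$-orbit of $gH$. So the image of $\pi_H\iota_H$ is a subquotient of the image $T_{pn}V$ of $\pi_G\iota_G$.

Finally, $\pi_H\iota_H$ is the composite
\[\Gamma^n(\Gamma^pV)\to\Gamma^n(T_pV)\xrightarrow{\theta_n}S^n(T_pV)\to S^n(S^pV).\]
By (F2), the epimorphism $\Gamma^pV\to T_pV$ splits over some non-zero algebra $A$. Since $A\otimes-$ is exact, faithful and commutes with $\Gamma^n$, the first arrow is an epimorphism. In the same way the last arrow is a monomorphism. The image of the composite is thus $T_n(T_pV)$.
\end{proof}

\begin{prop}\label{prop:Tq}
If $X$ is not moderate, then $T_q(X\otimes X^\ast)$ is not moderate for any power $q$ of $p$.
\end{prop}
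\begin{proof}
Since $\Phi$ is exact, faithful and monoidal, $\Phi(X)$ is not moderate. All objects of $\cS$ are moderate, so by Proposition~\ref{prop:growth} some component $X_1=\Phi_L(X)$ is not moderate. By (F1),
\[T_p(X\otimes X^\ast)=\Phi_{\unit}(X\otimes X^\ast)\cong\bigoplus_{L'}\Phi_{L'}(X)\otimes\Phi_{L'}(X)^\ast,\]
which has $X_1\otimes X_1^\ast$ as a direct summand. We repeat this, using additivity of $T_p$. We find that the $j$-fold iterate of $T_p$ sends $X\otimes X^\ast$ to an object with a direct summand $X_j\otimes X_j^\ast$, where $X_j$ is not moderate. By Lemma~\ref{lem:iterate} and induction on $j$, this object is a subquotient of $T_{p^j}(X\otimes X^\ast)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}
Put $V=X\otimes X^\ast$. Suppose that $A\otimes V\cong A^N\oplus W$ with $A\neq0$, which is the case for $N=0$ and $A=\unit$. The module $W$ is rigid. By Lemma~\ref{lem:split} and induction on $N$, it suffices to show that $T_nW\neq0$ for infinitely many $n$.

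Let $p>0$, and suppose that $T_qW=0$ for a power $q$ of $p$. Lemma~\ref{lem:add} gives $A\otimes T_qV\cong A^N$. Hence $a_{N+1}$ acts as zero on $(T_qV)^{\otimes(N+1)}$, and $T_qV$ is moderate. This contradicts Proposition~\ref{prop:Tq}.

Let $p=0$, so that $T_nW=S^nW$, and suppose that $S^nW=0$. By the Littlewood--Richardson rule, the Schur functor of the rectangle with $N+1$ rows and $n$ columns kills $A^N\oplus W$. It then kills $V$, so $V$ is moderate, again a contradiction.\qed

\section{Failure of cancellation}\label{sec:hotel}

\subsection{The algebra}
Fix $V\in\cC$. To an algebra $A$ we associate the set of triples $(s,f,\alpha)$, with $s\in\Gamma(A)$, with $f$ an endomorphism of the module $A\otimes V$, and with $\alpha$ an automorphism of $A\oplus(A\otimes V)$, such that
\begin{equation}\label{eq:main}
(0\oplus f)\circ\alpha\;=\;s\,\alpha\circ(1\oplus f).
\end{equation}
This functor is represented by a finitely presented algebra $R_0$. Its generators are $s$ and the matrix coefficients of $f$, $\alpha$ and $\alpha^{-1}$. Its relations are the matrix coefficients of \eqref{eq:main} and of $\alpha\alpha^{-1}=1=\alpha^{-1}\alpha$. We set
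\[R=R_0[s^{-1}],\qquad M=\coker(f:R\otimes V\to R\otimes V).\]
Both $R$ and $M$ are finitely presented. Over $R$, equation \eqref{eq:main} shows that $\alpha$ maps the image of $1\oplus f$ onto the image of $0\oplus f$. Passing to cokernels gives
\begin{equation}\label{eq:cancel}
M\;\cong\;R\oplus M.
\end{equation}

\begin{prop}\label{prop:nonzero}
If $V$ has infinite rank, then $R\neq0$.
\end{prop}
\begin{proof}
The algebra $R$ is the direct limit of copies of $R_0$ along multiplication by $s$. As $\unit$ is compact, it suffices to show that $s^N\neq0$ in $\Gamma(R_0)$ for every $N\ge1$.

Choose a non-zero algebra $A$ such that $A^N$ is a direct summand of $A\otimes V$, and put $B=A\otimes\bk[s]/(s^{N+1})$. Then $s^N\neq0$ in $\Gamma(B)$. We can write
\[B\oplus(B\otimes V)=Be_0\oplus(Be_1\oplus\cdots\oplus Be_N\oplus W),\]
where each $Be_i$ is a copy of $B$. Define $f$ and $\alpha$ by
\[f(e_i)=s^ie_i\quad(1\le i\le N),\qquad f|_W=0,\]
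\[\alpha(e_i)=e_{i+1}\quad(0\le i<N),\qquad\alpha(e_N)=e_0,\qquad\alpha|_W=\mathrm{id}.\]
For $0\le i<N$, both sides of \eqref{eq:main} send $e_i$ to $s^{i+1}e_{i+1}$. They send $e_N$ to $0$ and to $s^{N+1}e_0=0$, and both vanish on $W$. We thus obtain an algebra morphism $R_0\to B$ with $s\mapsto s$, which proves the claim.
\end{proof}

\subsection{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem~B]
By Theorem~\ref{thm:rank}, there is an object $V$ of infinite rank. The associated $R$ and $M$ satisfy the first claim, by \eqref{eq:cancel} and Proposition~\ref{prop:nonzero}.

Let $A$ be a non-zero $R$-algebra and put $M_A=A\otimes_RM$. Then $M_A\cong A^n\oplus M_A$ for all $n$, so $M_A$ has infinite length. It is a quotient of $A\otimes V$, so $A$ is not artinian. If $A$ were absolutely flat, then $M_A$ would be rigid. Taking categorical dimensions would give $\dim M_A=1+\dim M_A$ in $\Gamma(A)$, and hence $A=0$.

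Similarly, a point $F(R)\to\unit$ in a symmetric tensor category $\cD$ gives an object $M'=\unit\otimes_{F(R)}F(M)$. It is the cokernel of an endomorphism of $F(V)$, so it lies in $\cD$ and is rigid. It satisfies $M'\cong\unit\oplus M'$, and taking dimensions gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Theorem~\ref{thm:known}, (1) implies all other conditions. Theorem~\ref{thm:HB} gives $(2)\Rightarrow(1)$ and $(3)\Rightarrow(1)$, without assuming Frobenius exactness. If (1) fails, then the algebra $R$ of Theorem~B violates (6), and each of its simple quotients violates both (4) and (5).
\end{proof}

\subsection{Further remarks}

\begin{remark}\label{rem:trace}
Let $p>0$, let $A$ be an algebra, and let $g$ be an endomorphism of the module $A\otimes X$, with $X\in\cC$. For $\gamma$ the cyclic permutation of $X^{\otimes p}$, we have
\[\tr(g)^p-\tr(g^p)=\tr\bigl((1-\gamma)g^{\otimes p}\bigr).\]
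The images of the powers of $1-\gamma$ form a finite filtration of $X^{\otimes p}$ in $\cC$, and $(1-\gamma)g^{\otimes p}$ is strictly triangular for it. Hence $\tr(g)^p=\tr(g^p)$. If $A$ is simple, then $\Gamma(A)$ is a field, so every nilpotent $g$ has trace zero. The simple quotients of $R$ pass this test and still have no points. The obstruction is instead the dimension of a cokernel.
\end{remark}

\begin{remark}
Tensor functors preserve infinite rank. The conclusion of Theorem~B thus holds in every pretannakian category that receives a tensor functor from a Frobenius exact category which is not of moderate growth.
\end{remark}

Our proof of Theorem~\ref{thm:rank} needs Frobenius exactness, and we leave the following open.

\begin{question}
Do conditions (4), (5) and (6) of Theorem~A each imply moderate growth in every pretannakian category?
\end{question}

\section{Semisimple categories}\label{sec:ss}

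In this section $\cC$ is semisimple and $\cB\subset\cC$ is a tensor subcategory. Algebras are now associative, but not necessarily commutative.

\subsection{Separability}
For $X\in\Ind\cC$, let $X_{\cB}$ be the sum of its simple subobjects that lie in $\cB$. This is a natural direct summand of $X$. The functor $(-)_{\cB}$ is right adjoint to the inclusion, so it is lax symmetric monoidal, and $(Z\otimes X)_{\cB}=Z\otimes X_{\cB}$ for $Z\in\Ind\cB$. The objects
\[H(X,X')=(X'\otimes X^\ast)_{\cB}\]
thus make $\cC$ into a symmetric monoidal category enriched in $\cB$.

Recall that an algebra $A$ is {\bf separable} if its multiplication has a section as a bimodule morphism. The argument below is modelled on the computation with biprojections in subfactor theory, see \cite{Bi}.

\begin{lemma}\label{lem:sep}
For a simple object $V\in\cC$, the algebra $A=H(V,V)$ is separable.
\end{lemma}
\begin{proof}
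Put $E=V\otimes V^\ast$, with trace $\tau:E\to\unit$. Let $c:\unit\to E\otimes E$ be the copairing for the trace form, which in matrix notation is $\sum e_{ij}\otimes e_{ji}$. It is central for the outer bimodule structure, and $(\tau\otimes\tau)c=\dim V$. The projection $\pi:E\to A$ is a morphism of $A$-bimodules with $\tau\pi=\tau$. Hence $c'=(\pi\otimes\pi)c$ is central in the $A$-bimodule $A\otimes A$. Since $\Gamma(A)=\bk$, multiplication sends $c'$ to a scalar $h$, and it suffices to show that $h\neq0$.

Writing $c'=\sum a_i\otimes b_i$ symbolically, define $\varphi:E\to E$ by $\varphi(x)=\sum a_ixb_i$. Centrality of $c'$ shows that the image of $\varphi$ commutes with $A$, so $\varphi^2=h\varphi$. Moreover,
\[\tr(\varphi)=(\tau\otimes\tau)c'=\dim V,\]
which is non-zero as $\cC$ is semisimple, see \cite[Proposition~4.8.4]{EGNO}. Nilpotent endomorphisms in $\cC$ have trace zero, so $h\neq0$.
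\end{proof}

Call two simple objects $V,V'$ equivalent if $H(V,V')\neq0$, that is, if $V'$ is a direct summand of $Z\otimes V$ for some $Z\in\cB$. We choose representatives $V_i$ of the equivalence classes, with $V_0=\unit$, and put $A_i=H(V_i,V_i)$.

\subsection{Proof of Theorem~C}
(1) Let $B$ be an absolutely flat commutative algebra in $\Ind\cB$, and let $M\in\Mod_B\cC$. Evaluation gives a morphism of $B$-modules
\[\bigoplus_iH(V_i,M)\otimes_{A_i}V_i\to M.\]
It is an isomorphism, since by naturality in $M\in\Ind\cC$ it suffices to check this on the objects $Z\otimes V_i$ with $Z\in\cB$. By Lemma~\ref{lem:sep}, the $B$-module $M$ is therefore a direct summand of $\bigoplus_iH(V_i,M)\otimes V_i$. Each $H(V_i,M)$ lies in $\Mod_B\cB$, so it is a filtered colimit of rigid $B$-modules. These remain rigid in $\Mod_B\cC$, and so $M$ is flat.

(2) Let $\cE_0$ be the category whose objects are the pairs $(X,Y)$, with $X\in\cC$ and $Y\in\cD$, and whose morphisms are
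\[\Hom\bigl((X,Y),(X',Y')\bigr)=\Hom_{\cD}\bigl(Y,Y'\otimes FH(X,X')\bigr).\]
The enrichment $H$ gives the composition and a symmetric monoidal structure, which is componentwise on objects. The functors $X\mapsto(X,\unit)$ and $Y\mapsto(\unit,Y)$ are symmetric monoidal, so $\cE_0$ is rigid. Its unit has endomorphism algebra $\bk$. Let $\cE$ be the completion of $\cE_0$ under finite direct sums and direct summands.

Write $\fmod_{FA_i}\cD$ for the category of right $FA_i$-modules in $\cD$, and consider
\[\Psi:\cE\to\bigoplus_i\fmod_{FA_i}\cD,\qquad(X,Y)\mapsto\bigl(Y\otimes FH(V_i,X)\bigr)_i.\]
For $Z\in\cB$, it sends $(Z\otimes V_i,Y)$ to the free $FA_i$-module on $Y\otimes FZ$. Both before and after applying $\Psi$, the morphisms from this object to $(X',Y')$ are identified with
\[\Hom_{\cD}\bigl(Y\otimes FZ,\,Y'\otimes FH(V_i,X')\bigr).\]
Every object of $\cE$ is a summand of a finite direct sum of objects $(Z\otimes V_i,Y)$, so $\Psi$ is fully faithful. By Lemma~\ref{lem:sep} the algebras $FA_i$ are separable, so all their modules are summands of free ones. Hence $\Psi$ is an equivalence.

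It follows that $\cE$ is abelian with objects of finite length, and so pretannakian. The component $i=0$ is $\cD$, which is thus a tensor subcategory. The functor $\cC\to\cE$ is exact because $\cC$ is semisimple. On the pairs $(Z,Y)$ with $Z\in\cB$, the functor $\Psi$ is the symmetric monoidal functor $(Z,Y)\mapsto Y\otimes FZ$. So the restriction of $\cC\to\cE$ to $\cB$ is isomorphic to $F$.

(3) Let $F:\cB\to\cD$ be a tensor functor to a pretannakian category, and take $\cE$ as in (2). By assumption $\cC\to\cE$ is an equivalence onto a tensor subcategory. The same is then true for its restriction to $\cB$, which is $F$ followed by the inclusion $\cD\subset\cE$. Hence $F$ is an equivalence onto a tensor subcategory of $\cD$.\qed

\end{document}
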